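\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tl}{\widetilde\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

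\title{\Large\bf Optimal eigenvalue asymptotics for Laplacians with a strongly attractive Robin condition on a boundary patch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Laplacian in a bounded $C^2$ domain of any dimension, with a large attractive Robin parameter $\alpha$ on a Lipschitz part $\Gamma$ of the boundary and the Neumann condition elsewhere. We compare its eigenvalues with those of a Dirichlet Schr\"odinger operator on $\Gamma$ and obtain the optimal remainder, uniformly in $\alpha$ and in the eigenvalue number. For smoother data we find the next term: the Dirichlet condition on $\partial\Gamma$ has to be replaced by a repulsive Robin condition with parameter $\frac{2\pi}{\pi+2}\alpha$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded domain with $C^2$ boundary $\Sigma$ and outer unit normal $\nu$. Let $\Gamma\subset\Sigma$ be open, with a non-empty Lipschitz boundary $\partial\Gamma$, and put $\Gamma^c:=\Sigma\setminus\overline\Gamma$. For $\alpha\ge1$ we consider the operator $Q_\alpha$ in $L^2(\Omega)$ generated by the form
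\[
q_\alpha(u)=\int_\Omega|\nabla u|^2\,dx-\alpha\int_\Gamma u^2\,dS,\qquad u\in H^1(\Omega).
\]
It is the Laplacian with $\partial_\nu u=\alpha u$ on $\Gamma$ and $\partial_\nu u=0$ on $\Gamma^c$. We work with real functions, and $E_n(\cdot)$ denotes the $n$-th eigenvalue, counted with multiplicity. Let $K:=d\nu$ be the shape operator of $\Sigma$, and set
\[
H:=\tr K,\qquad H_*:=\max_{\overline\Gamma}H,\qquad U:=H_*-H.
\]

For the Robin condition on the whole boundary, the limit $\alpha\to+\infty$ is well studied. The leading term goes back to Lacey, Ockendon, Sabina \cite{los} and Levitin, Parnovski \cite{LP}. The role of the curvature was made precise by Exner, Minakov, Parnovski \cite{emp} and Helffer, Kachmar \cite{HK}, among others. Pankrashkin, Popoff \cite{PP} reduced the problem to the operator $-\Delta_\Sigma-\alpha H$ in any dimension; see also \cite{kkr}. Effective operators with Dirichlet conditions are known to arise for polygons \cite{kobp,P26} and for $\delta$-interactions on open arcs and surfaces \cite{EP,DEKP}.

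The closest earlier work is that of Pankrashkin \cite{P}, who treated $Q_\alpha$ for $d=2$, a $C^4$ boundary and a single arc $\Gamma$. To state his result in our notation, introduce
\[
\Lambda_\alpha:=-\Delta_\Gamma+\alpha U-\tfrac12\tr K^2\quad\text{in $L^2(\Gamma)$ with the Dirichlet condition on $\partial\Gamma$,}
\]
\[
\hQ_\alpha:=Q_\alpha+\alpha^2+\alpha H_*,\qquad \cE\equiv\cE_n(\alpha):=1+\big|E_n(\Lambda_\alpha)\big|.
\]
Then \cite[Theorem 4.3]{P} says that for fixed $n$ and any $\vartheta<\frac14$
\[
E_n(\hQ_\alpha)=E_n(\Lambda_\alpha)+\cO\big(\alpha^{-\vartheta}(1+\alpha^{-1/2}\cE)\,\cE\big).
\]
(The operator used in \cite{P} is $\Lambda_\alpha+U^2/4$. Its eigenvalues differ from ours by $\cO(\cE/\alpha)$, since $U^2\le C\alpha^{-1}\cdot\alpha U$.) It is remarked there that the remainders are not expected to be optimal.

We find the optimal remainder. Theorem \ref{thmeff} states that, in every dimension and with no assumption beyond those of the first paragraph,
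\begin{equation}\label{main}
\big|E_n(\hQ_\alpha)-E_n(\Lambda_\alpha)\big|\le C\,\frac{\cE^{3/2}}{\alpha}\qquad\text{for all $n\in\NN$ and $\alpha\ge1$.}
\end{equation}
If $\Sigma$ and $\partial\Gamma$ are $C^4$, Theorem \ref{thmcorr} goes one order further. It gives the remainder $\cO(\cE^{3/2}\alpha^{-2}+\cE^{5/2}\alpha^{-3})$ for an effective operator carrying a repulsive Robin condition on $\partial\Gamma$ with parameter $\alpha/z$, where
\[
z:=\frac12+\frac1\pi .
\]
For $d=2$, an arc of length $\ell$ and curvature $k\equiv H$, and a fixed $n$, we obtain in particular the following.
\begin{itemize}
\item If $k$ is constant on $\Gamma$, then (Theorem \ref{kconst})
\begin{equation}\label{arc}
E_n(Q_\alpha)=-\alpha^2-k\alpha-\frac{k^2}2+\frac{\pi^2n^2}{\ell^2}+\frac1\alpha\bigg[\frac{\pi^2n^2}{\ell^2}\Big(k-\frac{4z}{\ell}\Big)-\frac{k^3}4\bigg]+\cO(\alpha^{-2}).
\end{equation}
In \cite{P} the expansion stops at the constant term, with an error $\cO(\alpha^{-\vartheta})$.
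\item If $k$ is maximal on $\overline\Gamma$ only at the endpoint $s=0$ and $k'(0)<0$, then $E_n(\hQ_\alpha)-E_n(\Lambda_\alpha)$ tends to $-z|k'(0)|$ (Theorem \ref{kmax}). The bound of \cite{P} for this difference is $\cO(\alpha^{q})$ with $q>\frac7{12}$.
\end{itemize}
The order in \eqref{main} is attained in every dimension, and also in each of the endpoint cases of \cite{P}. We make no optimality claim for the remainder in Theorem \ref{thmcorr}.

The number $z$ itself is not new. It is the extrapolation length of the two-dimensional Milne problem, solved by the Wiener--Hopf method in d'Eon, Williams \cite{dEW}. For a flat $\Gamma$ in the boundary of a half-space, our problem becomes one about the extreme eigenvalues of a truncated convolution operator. For such operators the Dirichlet limit, and in one dimension its first correction, go back to Widom \cite{W58,W63}.

The text is organized as follows. In Section \ref{sec2} we factor out $e^{-\alpha t}$, where $t$ is the distance to $\Sigma$, and split off the transverse mean. This variant of the decomposition in \cite{PP,P} gives the upper bound. Section \ref{sec3} gives a lower bound by an operator on $\Gamma$ with a Robin condition. In Section \ref{sec4} we compare Robin and Dirichlet conditions uniformly in the potential and deduce \eqref{main}. Section \ref{sec5} solves the model problem for the junction of the two boundary conditions, and Section \ref{sec6} uses it to obtain the corrected operator. Specific geometries are treated in Section \ref{sec7}.

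\section{Tubular coordinates and the upper bound}\label{sec2}

Constants $C,c>0$, including those in $\cO(\cdot)$, depend only on $\Omega$ and $\Gamma$, except in Section \ref{sec7} where $n$ is fixed. We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms in $L^2(\Gamma)$ and $L^2(\partial\Gamma)$; for $d=2$, integrals over $\partial\Gamma$ are finite sums. For $\beta\ge0$ let $\Lambda_{\alpha,\beta}$ be generated by the form
\[
\lambda_{\alpha,\beta}(g):=\int_\Gamma\Big(|\nabla g|^2+\big(\alpha U-\tfrac12\tr K^2\big)g^2\Big)dS+\beta\|g\|_\partial^2,\qquad g\in H^1(\Gamma).
\]
We also put
\[
\varrho:=1-\frac{H}{2\alpha},\qquad V_\alpha:=\alpha U-\frac12\tr K^2+\frac{H\tr K^2-2\tr K^3}{4\alpha},
\]
and fix $a_0\ge1$ such that $\frac12\tr K^2\le a_0$ and $V_\alpha\ge\alpha U-a_0$ for all $\alpha\geq1$.

Choose $r>0$ so small that $(x,t)\mapsto x-t\nu(x)$ is a $C^1$ diffeomorphism of $\Sigma\times(0,2r)$ onto a collar in $\Omega$, and that with $\hat t:=\min\{t,r\}$ the quantities
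\[
\rho:=\det(1-\hat tK),\qquad G:=\rho\,(1-\hat tK)^{-2}
\]
lie between $\frac12$ and $2$. Let $H_t:=\tr\big(K(1-\hat tK)^{-1}\big)$, so that $\partial_t\rho=-H_t\rho$ for $t<r$. Take smooth functions $\chi_1,\chi_2$ of $t$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $t\le r/2$ and $\chi_1=0$ for $t\ge r$. Put $Y:=(\chi_1')^2+(\chi_2')^2$.

Recall the trace inequality on a bounded Lipschitz domain $D$ \cite[Theorem 1.5.1.10]{Gri}:
\begin{equation}\label{trace}
\|u\|^2_{L^2(\partial D)}\le\alpha^{-1}\|\nabla u\|^2_{L^2(D)}+C\alpha\|u\|^2_{L^2(D)},\qquad\alpha\ge1.
\end{equation}
It gives $Q_\alpha\ge-C\alpha^2$. The test functions $\chi_1(t)f(x)$, with $f$ in the span of the first $n$ eigenfunctions of $\Lambda_\alpha$, give $E_n(Q_\alpha)\le C\cE$. Hence
\begin{equation}\label{rough}
|E_n(\hQ_\alpha)|\le C(\cE+\alpha^2)\quad\text{for all $n\in\NN$ and $\alpha\geq 1$.}
\end{equation}
This will suffice when $\cE$ is at least of order $\alpha^2$. In Sections \ref{sec2}, \ref{sec3} and in the lemmas of Section \ref{sec6} we therefore assume
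\begin{equation}\label{regime}
\cE\le c_0\alpha^2,\qquad|\tau|\le2a_0\cE,
\end{equation}
where $\tau$ is a spectral parameter and $c_0$ is a small constant, to be decreased finitely many times. Then $\alpha$ is large and
\[
\eps:=\alpha^{-1}+\cE\alpha^{-2}
\]
is small.

Consider the probability measure $d\mu_\alpha:=2\alpha e^{-2\alpha t}dt$ on $\RR_+$. A bar denotes the mean with respect to $\mu_\alpha$, and $\iint$ denotes the integral over $\Sigma\times\RR_+$ with respect to $dS\,d\mu_\alpha$. If $u=\sqrt{2\alpha}\,e^{-\alpha t}f\in H^1(\RR_+)$, then $\int(f')^2d\mu_\alpha=\int(u'+\alpha u)^2dt\ge\alpha^2\int u^2dt-\alpha u(0)^2$. Therefore
\begin{equation}\label{poinc}
\begin{aligned}
\alpha^2\int f^2d\mu_\alpha&\le\int(f')^2d\mu_\alpha+2\alpha^2f(0)^2,\\
\alpha^2\int(f-\bar f)^2d\mu_\alpha&\le\int(f')^2d\mu_\alpha,
\end{aligned}
\end{equation}
where the second line follows from the first one applied to $f-f(0)$.

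Let $\cV:=\{v:\ e^{-\alpha t}v\in H^1(\Sigma\times\RR_+)\}$. Write $Dv:=(\nabla v,\partial_tv)$, with $\nabla$ the gradient on $\Sigma$, and $\cG:=G\oplus\rho$, so that $|\cG-1|\le Ct$. On $\cV$ we define
\begin{gather*}
b(v):=\iint\langle\cG Dv,Dv\rangle+2\alpha^2\int_{\Gamma^c}v(\cdot,0)^2dS,\\
p^\pm_\tau(v):=b(v)+\iint W^\pm v^2,\qquad W^\pm:=\rho\big(\alpha(H_*-H_t)-\tau\pm Y\big).
\end{gather*}
For a quadratic form $p$, let $\ind p$ be the supremum of the dimensions of the subspaces on which $p$ is negative definite.

\begin{lemma}\label{lemind}
If $\ind p^+_\tau\ge n$, then $E_n(\hQ_\alpha)<\tau$. If $\ind p^-_\tau<n$, then $E_n(\hQ_\alpha)\ge\tau$.
\end{lemma}

\begin{proof}
Let $\hat q$ be the form of $\hQ_\alpha-\tau$, and let $p_\tau$ be $p_\tau^\pm$ with $Y$ omitted. Suppose that $v\in\cV$ vanishes for $t\ge r$, and put $u=\sqrt{2\alpha}\,e^{-\alpha t}v$. Integration by parts gives
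\[
\int_0^r\big((\partial_tu)^2+\alpha^2u^2\big)\rho\,dt=\int_0^r\big((\partial_tu+\alpha u)^2-\alpha H_tu^2\big)\rho\,dt+\alpha u(\cdot,0)^2 ,
\]
and hence $\hat q(u)=p_\tau(v)$.

For any $v\in\cV$ the IMS formula reads $p_\tau(\chi_1v)+p_\tau(\chi_2v)=p^+_\tau(v)$. Here $p_\tau(\chi_2v)\ge0$, by \eqref{poinc} and \eqref{regime}. Thus $p_\tau(\chi_1v)\le p_\tau^+(v)$, so $\ind p^+_\tau\le\ind\hat q$.

Conversely, for $u\in H^1(\Omega)$ we have $\hat q(u)=\sum_j\big(\hat q(\chi_ju)-\int_\Omega Y(\chi_ju)^2dx\big)$. The term $j=2$ is non-negative, because $\chi_2u$ vanishes on $\Sigma$. The term $j=1$ equals $p^-_\tau(v)$, where $\chi_1u=\sqrt{2\alpha}\,e^{-\alpha t}v$. So $\ind\hat q\le\ind p^-_\tau$.
\end{proof}

We split each $v\in\cV$ as
\begin{equation}\label{split}
v=\one_\Gamma\, g+w,\qquad g:=\bar v|_\Gamma\in H^1(\Gamma).
\end{equation}
Thus $\bar w=0$ on $\Gamma$ and $w=v$ over $\Gamma^c$. The function $w$ jumps across $\partial\Gamma$, and $Dw$ and $b(w)$ are understood piecewise. We have
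\begin{equation}\label{coerc}
\iint\big(|Dw|^2+\alpha^2w^2\big)\le Cb(w),\qquad\alpha\|g\|_\partial^2\le Cb(w).
\end{equation}
The first bound follows from \eqref{poinc}. For the second one, note that $g$ and $\bar w|_{\Gamma^c}$ are restrictions of $\bar v\in H^1(\Sigma)$, so they have the same trace, and apply \eqref{trace} in $\Gamma^c$.

For $g\in H^1(\Gamma)$ put
\begin{align*}
\kappa_\tau(g)&:=\int_\Gamma\Big(|\nabla g|^2+\alpha^{-1}\langle K\nabla g,\nabla g\rangle+(V_\alpha-\tau)g^2\Big)\varrho\,dS,\\
N(g)&:=\int_\Gamma\Big(|\nabla g|^2+(\alpha U+\cE)g^2\Big)dS.
\end{align*}
Since $U\ge0$ on $\Gamma$,
\begin{equation}\label{kappa}
\kappa_\tau(g)=\lambda_{\alpha,0}(g)-\tau\|g\|^2+\cO\big(\alpha^{-1}N(g)\big),\qquad N(g)\le\lambda_{\alpha,0}(g)+C\cE\|g\|^2.
\end{equation}

\begin{lemma}\label{lemdec}
For $v\in\cV$ decomposed as in \eqref{split},
\[
p^\pm_\tau(v)=\kappa_\tau(g)+b(w)+2\iint\langle Z^\pm,Dw\rangle+\cO\big(\eps b(w)+\alpha^{-2}N(g)\big),
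\]
where the vector fields $Z^\pm$ vanish over $\Gamma^c$ and satisfy
\begin{equation}\label{Z}
|Z^\pm|\le C(1+\alpha t)\big(\alpha^{-1}|\nabla g|+\eps|g|\big),\qquad\iint|Z^\pm|^2\le C\eps\alpha^{-1}N(g).
\end{equation}
\end{lemma}

\begin{proof}
We omit the sign $\pm$. The terms quadratic in $g$ are $\int_\Gamma\big(\langle\overline G\nabla g,\nabla g\rangle+\overline Wg^2\big)dS$. We have
\begin{gather*}
\rho=1-tH+\cO(t^2),\qquad G=1-tH+2tK+\cO(t^2),\qquad Y=\cO(t^3),\\
\rho\,(H_t-H)=t\tr K^2+t^2(\tr K^3-H\tr K^2)+\cO(t^3).
\end{gather*}
The means of $t$, $t^2$, $t^3$ are $\frac1{2\alpha}$, $\frac1{2\alpha^2}$, $\cO(\alpha^{-3})$. So on $\Gamma$
\[
\overline G=\varrho(1+\alpha^{-1}K)+\cO(\alpha^{-2}),\qquad\overline W=\varrho(V_\alpha-\tau)+\cO\big(\alpha^{-2}(\alpha U+\cE)\big),
\]
and these terms equal $\kappa_\tau(g)+\cO(\alpha^{-2}N(g))$.

The terms quadratic in $w$ are $b(w)+\iint Ww^2$. Since $|W|\le C\eps\alpha^2$, the last integral is $\cO(\eps b(w))$ by \eqref{coerc}.

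In the mixed terms we use $\bar w=0$ and $\overline{\nabla w}=0$ on $\Gamma$. These give
\[
\int\langle G\nabla g,\nabla w\rangle\,d\mu_\alpha=\int\langle(G-1)\nabla g,\nabla w\rangle\,d\mu_\alpha
\]
and, after an integration by parts,
\[
\int Ww\,d\mu_\alpha=\int\widetilde W\,\partial_tw\,d\mu_\alpha,\qquad\widetilde W(t):=e^{2\alpha t}\int_t^\infty\big(W(t')-\overline W\big)e^{-2\alpha t'}dt' .
\]
From $|W(t)-W(0)|\le C\eps\alpha^2t$ we get $|\widetilde W|\le C\eps(1+\alpha t)$. So $Z:=\big((G-1)\nabla g,\widetilde Wg\big)$ satisfies the first bound in \eqref{Z}. The second bound follows because $\alpha^{-1}\le\eps\le2\cE/\alpha$.
\end{proof}

\begin{proposition}\label{propup}
$E_n(\hQ_\alpha)\le E_n(\Lambda_\alpha)+C\cE/\alpha$.
\end{proposition}

\begin{proof}
Let $g$ be in the span of the first $n$ eigenfunctions of $\Lambda_\alpha$. Then $v:=\one_\Gamma g$ is in $\cV$ and $w=0$. Lemma \ref{lemdec} and \eqref{kappa} give
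\[
p^+_\tau(v)\le\big(E_n(\Lambda_\alpha)-\tau+C\cE/\alpha\big)\|g\|^2.
\]
Apply Lemma \ref{lemind} with $\tau:=E_n(\Lambda_\alpha)+2C\cE/\alpha$, which is allowed by \eqref{regime}.
\end{proof}

\section{Lower bound: Effective operator with a Robin condition}\label{sec3}

The min-max principle gives $-a_0\le E_n(\Lambda_{\alpha,\beta})\le E_n(\Lambda_\alpha)\le\cE$ for all $\beta\geq0$.

\begin{proposition}\label{propdown}
There is $c_1>0$ such that $E_n(\hQ_\alpha)\ge E_n(\Lambda_{\alpha,c_1\alpha})-C\cE/\alpha$.
\end{proposition}

\begin{proof}
By \eqref{coerc} and \eqref{Z} we have $2\iint|Z^-||Dw|\le\frac14b(w)+C\alpha^{-1}N(g)$. Lemma \ref{lemdec}, \eqref{kappa} and the second bound in \eqref{coerc} then yield
\begin{align*}
p^-_\tau(v)&\ge\lambda_{\alpha,0}(g)+\tfrac12b(w)-\tau\|g\|^2-C\alpha^{-1}N(g)\\
&\ge(1-C/\alpha)\,\lambda_{\alpha,c_1\alpha}(g)-(\tau+C\cE/\alpha)\|g\|^2 .
\end{align*}
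Take $\tau:=E_n(\Lambda_{\alpha,c_1\alpha})-C'\cE/\alpha$ with $C'$ large. The right-hand side is then non-negative whenever $g$ is orthogonal to the first $n-1$ eigenfunctions of $\Lambda_{\alpha,c_1\alpha}$. So $\ind p_\tau^-<n$, and Lemma \ref{lemind} applies.
\end{proof}

\section{Reduction to the Dirichlet operator on $\Gamma$}\label{sec4}

It remains to compare $\Lambda_{\alpha,\beta}$ with $\Lambda_\alpha$. For the Laplacian without potential this limit is studied in \cite{bbbt,Og}. We need a bound which is uniform in the potential and in the energy. Its proof combines the translation argument of Savar\'e \cite{Sav} with domination by the free operator; compare Davies \cite{Dav}.

Let $\delta(x)$ be the Euclidean distance from $x$ to $\partial\Gamma$, and let $\Gamma_h:=\{x\in\Gamma:\delta(x)<h\}$. Let $A$ be a Lipschitz field of symmetric endomorphisms of $T\Sigma$ with $\frac12\le A\le2$. Let $V\in L^\infty(\Gamma)$ satisfy $V\ge M$ for a number $M\ge1$, and let $\beta>0$. Put
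\[
\fa(f,\zeta):=\int_\Gamma\big(\langle A\nabla f,\nabla\zeta\rangle+Vf\zeta\big)dS,\qquad\fa_\beta(f,\zeta):=\fa(f,\zeta)+\beta\int_{\partial\Gamma}f\zeta ,
\]
and write $\fa(f):=\fa(f,f)$, and likewise for $\fa_\beta$. Given $F\in L^2(\Gamma)$, the \emph{Dirichlet solution} $f\in H^1_0(\Gamma)$ is defined by $\fa(f,\cdot)=\langle F,\cdot\rangle$ on $H^1_0(\Gamma)$. The \emph{Robin solution} $g\in H^1(\Gamma)$ is defined by $\fa_\beta(g,\cdot)=\langle F,\cdot\rangle$ on $H^1(\Gamma)$.

\begin{lemma}\label{lemkey}
With a constant depending only on $\Omega$, $\Gamma$ and the Lipschitz constant of $A$,
\begin{align}
\beta\|g\|_\partial^2\le\fa_\beta(g-f)=\langle F,g-f\rangle&\le C\beta^{-1}M^{-1/2}\|F\|^2,\label{key1}\\
\int_{\Gamma_h}|\nabla g|^2dS&\le C(h+\beta^{-1})M^{-1/2}\|F\|^2\quad\text{for all }h>0.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\|F\|=1$.

\emph{Step 1.} Let $f_0$ be the Dirichlet solution for the constant potential $M$ and the datum $|F|$. Then $f_0\geq0$, $M\|f_0\|\le1$ and $\|f_0\|_{H^1}\le CM^{-1/2}$. We claim that
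\begin{equation}\label{layer0}
\int_{\Gamma_h}f_0^2\,dS\le Ch^3M^{-1/2}.
\end{equation}
Only small $h$ need an argument. Take a $C^2$ chart in which $\Gamma=\{x_{d-1}>\varphi(x')\}$ with $\varphi$ Lipschitz, and a $C^2$ cut-off function $\chi$ supported in this chart. The function $u:=\chi f_0$ solves an equation $-\operatorname{div}(A_1\nabla u)=F_1$ in $\Gamma$, with $A_1$ Lipschitz and elliptic and $\|F_1\|\le C$.

Extend $u$ by zero and put $u_h(x):=u(x',x_{d-1}-h)$, which again belongs to $H^1_0(\Gamma)$. With $I(u):=\int\langle A_1\nabla u,\nabla u\rangle dx$ we get
\begin{align*}
I(u_h-u)&=I(u_h)-I(u)-2\int F_1(u_h-u)\,dx\\
&\le Ch\big(\|\nabla u\|^2+\|F_1\|\,\|\nabla u\|\big)\le ChM^{-1/2}.
\end{align*}
In the layer $0<x_{d-1}-\varphi(x')<h$ one has $u_h=0$. So the integral of $|\nabla u|^2$ over this layer is at most $ChM^{-1/2}$. By the one-dimensional Poincar\'e inequality, that of $u^2$ is at most $Ch^3M^{-1/2}$. Summing over a partition of unity proves \eqref{layer0}.

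\emph{Step 2.} Since $V\ge M$, the functions $f_0\pm f$ are supersolutions for $\fa$, so $|f|\le f_0$ by the weak maximum principle. Let $\eta_h:=\min\{1,(2-\delta/h)_+\}$. For $h\le M^{-1/2}$ we deduce from \eqref{layer0} that
\[
\fa(\eta_hf)=\langle F,\eta_h^2f\rangle+\int_\Gamma\langle A\nabla\eta_h,\nabla\eta_h\rangle f^2dS\le Ch^{3/2}M^{-1/4}+ChM^{-1/2}\le ChM^{-1/2}.
\]
For $h>M^{-1/2}$ we use $\|\nabla f\|^2\le CM^{-1}$ instead. In both cases
\begin{equation}\label{layer}
\int_{\Gamma_h}|\nabla f|^2dS\le ChM^{-1/2}.
\end{equation}

\emph{Step 3.} The functional $\Theta(\zeta):=\langle F,\zeta\rangle-\fa(f,\zeta)$ vanishes on $H^1_0(\Gamma)$. For Lipschitz $\zeta$ we thus have $\Theta(\zeta)=\Theta(\eta_h\zeta)$. As $h\to0$, every term in $\Theta(\eta_h\zeta)$ tends to zero except the one containing $\nabla\eta_h$. Hence, by \eqref{layer},
\[
|\Theta(\zeta)|\le C\limsup_{h\to0}h^{-1}\|\nabla f\|_{L^2(\Gamma_{2h})}\|\zeta\|_{L^2(\Gamma_{2h})}\le CM^{-1/4}\|\zeta\|_\partial .
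\]
By density this holds for all $\zeta\in H^1(\Gamma)$. Since $\fa_\beta(g-f,\cdot)=\Theta$, we obtain
\[
\fa_\beta(g-f)=\Theta(g)\le CM^{-1/4}\|g\|_\partial\le CM^{-1/4}\beta^{-1/2}\,\fa_\beta(g-f)^{1/2}.
\]
Moreover, $\Theta(g)=\langle F,g\rangle-\fa_\beta(g,f)=\langle F,g-f\rangle$. This proves \eqref{key1}, and \eqref{key2} follows from \eqref{key1} and \eqref{layer}.
\end{proof}

\begin{corollary}\label{corRD}
For all $n\in\NN$, $\alpha\ge1$ and $\beta>0$ one has $0\le E_n(\Lambda_\alpha)-E_n(\Lambda_{\alpha,\beta})\le C\cE^{3/2}/\beta$.
\end{corollary}

\begin{proof}
Use \eqref{key1} with $A=1$, $M=\cE$ and $V=\alpha U-\frac12\tr K^2+a_0+\cE$. It says that
\[
0\le(\Lambda_{\alpha,\beta}+a_0+\cE)^{-1}-(\Lambda_\alpha+a_0+\cE)^{-1}\le C\beta^{-1}\cE^{-1/2}.
\]
So the $n$-th largest eigenvalues of the two resolvents differ by at most $C\beta^{-1}\cE^{-1/2}$. Their reciprocals are at most $C\cE$, and the claim follows.
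\end{proof}

\begin{theorem}[Effective operator]\label{thmeff}
Let $d\ge2$, let $\Sigma$ be $C^2$ and let $\partial\Gamma$ be Lipschitz. There is $C>0$ such that for all $n\in\NN$ and $\alpha\ge1$
\[
\Big|E_n(Q_\alpha)+\alpha^2+\alpha H_*-E_n(\Lambda_\alpha)\Big|\le C\,\frac{\big(1+|E_n(\Lambda_\alpha)|\big)^{3/2}}{\alpha}.
\]
\end{theorem}

\begin{proof}
If $\cE\le c_0\alpha^2$, combine Propositions \ref{propup} and \ref{propdown} with Corollary \ref{corRD}. Otherwise $\cE+\alpha^2\le C\cE^{3/2}/\alpha$, and \eqref{rough} suffices.
\end{proof}

\begin{remark}
Sections \ref{sec2} and \ref{sec3} also apply to $\Gamma=\Sigma$, where $\Lambda_{\alpha,\beta}=\Lambda_\alpha$. They then give the remainder $\cO(\cE/\alpha)$. For fixed $n$ this is $o(1)$, by the continuity of $H$. The remainder in \cite{PP} for $C^2$ boundaries is $\cO(\log\alpha)$.
\end{remark}

\section{The junction problem in a half-plane}\label{sec5}

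In this section $\alpha=1$, and $(s,t)$ are the coordinates in $\Pi:=\RR\times\RR_+$, with $D':=(\partial_s,\partial_t)$. Let $\cW$ consist of the functions $w$ on $\Pi$ with the following properties:
\begin{itemize}
\item $e^{-t}w$ is in $H^1$ on each of the quadrants $\{\pm s>0\}$,
\item $\bar w(s)=0$ for $s>0$,
\item the jump $[w]:=w(0-,t)-w(0+,t)$ does not depend on $t$.
\end{itemize}
With derivatives taken piecewise, put
\[
b_1(w,\tilde w):=\int_\Pi\langle D'w,D'\tilde w\rangle\,ds\,d\mu_1+2\int_{-\infty}^0w(s,0)\tilde w(s,0)\,ds .
\]
The next lemma is a form of the two-dimensional Milne problem \cite{dEW}. We include a proof because we need this particular formulation, together with the decay.

\begin{lemma}\label{lemWH}
There is $w_1\in\cW$ such that $[w_1]=1$, $b_1(w_1,w)=[w]/z$ for all $w\in\cW$, and
\begin{equation}\label{decay}
\int_\Pi e^{|s|+t}\big(|D'w_1|^2+w_1^2\big)ds\,d\mu_1+\int_\RR e^{|s|}w_1(s,0)^2ds<\infty .
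\end{equation}
\end{lemma}

\begin{proof}
\emph{Factorization.} In the strip $|\Im\xi|<1$ let $\omega:=\sqrt{1+\xi^2}$ and $L:=\log(1+1/\omega)$. The function $L$ is holomorphic and even, and it is $\cO(1/|\xi|)$ in closed substrips. By the Paley--Wiener theorem, $L(\xi)=\int_\RR e^{-i\xi s}\psi(s)ds$ with $\psi$ real and even and $e^{a|s|}\psi\in L^1$ for all $a<1$. Define
\[
m(\xi):=(1+i\xi)\exp\int_0^\infty(e^{-i\xi s}-1)\psi(s)\,ds .
\]
This function is holomorphic for $\Im\xi<1$, and $|m(\xi)|\asymp1+|\xi|$ for $\Im\xi\le\frac12$. Since $L(0)=\log2$,
\begin{equation}\label{fact}
m(\xi)m(-\xi)=\tfrac12\,\omega(\omega+1).
\end{equation}
From $|s|=\frac2\pi\int_0^\infty\xi^{-2}(1-\cos s\xi)\,d\xi$ and an integration by parts,
\begin{align*}
\int_0^\infty s\psi(s)\,ds&=\frac1\pi\int_0^\infty\frac{L(0)-L(\xi)}{\xi^2}\,d\xi=-\frac1\pi\int_0^\infty\frac{L'(\xi)}{\xi}\,d\xi\\
&=\frac1\pi\int_0^\infty\Big(\frac1{\omega^2}-\frac1{\omega(\omega+1)}\Big)d\xi=\frac12-\frac1\pi .
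\end{align*}
Therefore $m(0)=1$ and $m'(0)=i\big(1-\frac12+\frac1\pi\big)=iz$.

\emph{The threshold solution.} Consider the real function
\[
u(s,t):=-\frac1{2\pi}\int_{\Im\xi=-1/2}\frac{m(\xi)}{\xi^2\omega}\,e^{is\xi-t\omega}\,d\xi ,
\]
which solves $\Delta u=u$ in $\Pi$. For $|\Im\xi|\le\frac12$ one has $\Re\omega\ge\sqrt{3/4+(\Re\xi)^2}$. Moving the contour to $\Im\xi=\frac12$ picks up the term $(s+z)e^{-t}$ from the double pole at $0$. Plancherel's theorem on the two lines gives
\begin{equation}\label{twolines}
e^{(t-s)/2}u\in H^1(\Pi),\qquad e^{(t+s)/2}\big(u-(s+z)e^{-t}\big)\in H^1(\Pi).
\end{equation}
On the line $\Im\xi=-\frac12$, the Fourier transform of $-\partial_tu(\cdot,0)$ is $-m(\xi)/\xi^2$. By \eqref{fact}, that of $u(\cdot,0)+\partial_tu(\cdot,0)$ is
\[
\Big(1-\frac1\omega\Big)\frac{m(\xi)}{\xi^2}=\frac{m(\xi)}{\omega(\omega+1)}=\frac1{2m(-\xi)} .
\]
The first transform is holomorphic and $\cO(1/|\xi|)$ below this line, and the second one has these properties above it. By the Paley--Wiener theorem, $\partial_tu(s,0)=0$ for $s<0$ and $-\partial_tu(s,0)=u(s,0)$ for $s>0$. For $v_1:=e^tu$ the weak form of this boundary value problem is
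\begin{equation}\label{weak}
b_1(v_1,v)=0\quad\text{whenever $e^{-t}v\in H^1(\Pi)$ has bounded support in $s$.}
\end{equation}

\emph{Conclusion.} Taking $v=v(s)$ supported in $\RR_+$ shows that $\bar v_1$ is affine for $s>0$. By \eqref{twolines} it equals $s+z$ there. Hence
\[
w_1:=z^{-1}\big(v_1-(s+z)\one_{s>0}\big)
\]
lies in $\cW$ and has jump $1$. It satisfies \eqref{decay} by \eqref{twolines} and the trace theorem.

Let $w\in\cW$ have bounded support in $s$, and let $\theta\in C_c^\infty(\RR)$ with $\theta(0)=1$. Insert $v:=w+[w]\,\theta(s)\one_{s>0}$ into \eqref{weak}. The mixed terms vanish because $\bar w=\bar w_1=0$ for $s>0$, so
\[
0=z\,b_1(w_1,w)+[w]\int_0^\infty\theta'\,ds=z\,b_1(w_1,w)-[w].
\]
A cut-off in $s$ extends this identity to all $w\in\cW$.
\end{proof}

\section{The corrected effective operator}\label{sec6}

From now on $\Sigma$ and $\partial\Gamma$ are $C^4$. For $\alpha$ so large that $\varrho$ and $\varrho(1+\alpha^{-1}K)$ lie between $\frac12$ and $2$, let $\tL_\alpha$ be the operator in $L^2(\Gamma,\varrho\,dS)$ generated by the form
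\begin{equation}\label{corr}
\tl_\alpha(g):=\int_\Gamma\Big(|\nabla g|^2+\frac1\alpha\langle K\nabla g,\nabla g\rangle+V_\alpha g^2\Big)\varrho\,dS+\frac\alpha z\int_{\partial\Gamma}g^2,\qquad g\in H^1(\Gamma).
\end{equation}
The norm of this weighted space is denoted by $\|\cdot\|_\varrho$.

Near $\partial\Gamma$ we use geodesic normal coordinates $(y,s)\in\partial\Gamma\times(-s_0,s_0)$ on $\Sigma$, with $s>0$ in $\Gamma$. The $s$-direction is orthogonal to the $y$-directions, $|\nabla s|=1$, $\delta\le|s|$, and $dS=J\,dy\,ds$ with $J=1+\cO(|s|)$. Fix $\theta\in C_c^\infty(-s_0,s_0)$ with $0\le\theta\le1$ and $\theta=1$ near $0$.

Put $w_\alpha(s,t):=w_1(\alpha s,\alpha t)$. After scaling, Lemma \ref{lemWH} says that for every $w$ in the rescaled space $\cW$
\begin{gather}
\int_\Pi\langle D'w_\alpha,D'w\rangle\,ds\,d\mu_\alpha+2\alpha^2\int_{-\infty}^0w_\alpha(s,0)w(s,0)\,ds=\frac\alpha z[w],\label{sc1}\\
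\int_\Pi e^{\alpha(|s|+t)}\big(|D'w_\alpha|^2+\alpha^2w_\alpha^2\big)ds\,d\mu_\alpha+\alpha^2\int_\RR e^{\alpha|s|}w_\alpha(s,0)^2ds\le C\alpha.\label{sc2}
\end{gather}
For $w=w_\alpha$ the left-hand side of \eqref{sc1} equals $\alpha/z$. By \eqref{sc2}, it changes only by $\cO(1)$ when a factor $1+\cO(|s|+t)$ is inserted in the integrals.

The errors will be measured by the non-negative quadratic form
\[
B(g):=\alpha\|g\|_\partial^2+\int_\Gamma e^{-\alpha\delta}\big(|\nabla g|^2+g^2\big)dS+\alpha^{-1}N(g).
\]
By \eqref{Z} and the Cauchy--Schwarz inequality, every vector field $X$ supported in $\{|s|<s_0\}$ satisfies
\begin{equation}\label{cross}
\iint|X||Z^\pm|\le C\eps\,B(g)^{1/2}\Big(\iint e^{\alpha(|s|+t)}|X|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lemforms}
Write $\phi:=g|_{\partial\Gamma}$.
\begin{itemize}
\item[(i)] For all $v\in\cV$, with $g$ as in \eqref{split},
\[
p_\tau^-(v)\ge\tl_\alpha(g)-\tau\|g\|_\varrho^2-C\eps B(g).
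\]
\item[(ii)] Let $g\in H^1(\Gamma)$ with $\phi\in H^1(\partial\Gamma)$. Then $v:=\one_\Gamma g+\theta(s)\phi(y)w_\alpha(s,t)$ belongs to $\cV$, and
\[
p_\tau^+(v)\le\tl_\alpha(g)-\tau\|g\|_\varrho^2+C\eps B(g)+C\alpha^{-1}\|\nabla_y\phi\|_\partial^2 .
\]
For $d=2$ the last term is absent.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\tl_\alpha(g)-\tau\|g\|^2_\varrho=\kappa_\tau(g)+\frac\alpha z\|\phi\|_\partial^2$ and $\alpha^{-2}N(g)\le\eps B(g)$.

(i) Define, with extension by zero for $|s|\ge s_0$,
\[
X:=J^{-1}\theta\phi\,\big(\partial_sw_\alpha\nabla s,\ \partial_tw_\alpha\big),\qquad X_0:=J^{-1}\theta\phi\,w_\alpha|_{t=0}.
\]
For almost every $y$, the slice $\theta w(y,\cdot,\cdot)$ is admissible in \eqref{sc1} and has the jump $\phi(y)$. Multiply \eqref{sc1} by $\phi(y)$ and integrate over $\partial\Gamma$. This gives
\begin{align*}
P:=\iint\langle X,Dw\rangle+2\alpha^2\int_{\Gamma^c}X_0\,w(\cdot,0)\,dS
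&=\frac\alpha z\|\phi\|_\partial^2-\iint J^{-1}\theta'\phi\,w\,\partial_sw_\alpha\\
&=\frac\alpha z\|\phi\|^2_\partial+\cO\big(\alpha^{-1}b(w)\big).
\end{align*}
In the last step we used \eqref{sc2}, \eqref{coerc} and the fact that $\theta'=0$ near $0$.

Let $\gamma:=1-C_1\eps$. The constant $C_1$ is chosen so that $C_1\eps b(w)$ dominates twice this error together with the term $\cO(\eps b(w))$ of Lemma \ref{lemdec}. We may assume $\gamma\ge\frac12$. Completing the squares gives
\begin{gather*}
\gamma b(w)+2\iint\langle Z^-,Dw\rangle\ge2P-\gamma^{-1}I,\\
I:=\iint\big\langle\cG^{-1}(X-Z^-),X-Z^-\big\rangle+2\alpha^2\int_{\Gamma^c}X_0^2\,dS .
\end{gather*}
Since $J^{-1}\cG^{-1}=1+\cO(|s|+t)$, the terms of $I$ without $Z^-$ add up to at most $(\frac\alpha z+C)\|\phi\|_\partial^2$. The others are $\cO(\eps B(g))$ by \eqref{cross}, \eqref{sc2} and \eqref{Z}. Thus $\gamma^{-1}I\le\frac\alpha z\|\phi\|^2_\partial+C\eps B(g)$, and Lemma \ref{lemdec} gives (i).

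(ii) The jumps of the two summands of $v$ cancel, so $v\in\cV$. Its decomposition \eqref{split} consists of $g$ and $w=\theta\phi w_\alpha$. By \eqref{sc1} and \eqref{sc2},
\begin{align*}
b(w)&\le\Big(\frac\alpha z+C\Big)\|\phi\|_\partial^2+C\alpha^{-1}\|\nabla_y\phi\|_\partial^2,\\
\iint e^{\alpha(|s|+t)}|Dw|^2&\le C\alpha\|\phi\|_\partial^2+C\alpha^{-1}\|\nabla_y\phi\|_\partial^2 .
\end{align*}
Now apply Lemma \ref{lemdec}, and use \eqref{cross} with $X=Dw$.
\end{proof}

Let $\cL$ be the span of the eigenfunctions of $\tL_\alpha$ with eigenvalues at most $4a_0\cE$.

\begin{lemma}\label{lemlow}
For $g\in\cL$ one has $\phi:=g|_{\partial\Gamma}\in H^1(\partial\Gamma)$ and
\[
B(g)\le C\frac{\cE^{3/2}}\alpha\|g\|^2,\qquad\|\nabla_y\phi\|^2_\partial\le C\Big(\frac{\cE}{\alpha}+\frac{\cE^{5/2}}{\alpha^2}\Big)\|g\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\|g\|=1$. Then $N(g)+\alpha\|g\|_\partial^2\le C\cE$. For any $M\ge\cE$, the function $g$ is the Robin solution in the sense of Section \ref{sec4} for
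\begin{gather*}
A=\varrho(1+\alpha^{-1}K),\qquad V=\varrho(V_\alpha+a_0+2M)\geq M,\qquad\beta=\alpha/z,\\
F=\varrho\,(\tL_\alpha+a_0+2M)g .
\end{gather*}
Since $F/\varrho\in\cL$, we have $\|F\|\le CM$ and $\|F\|_{H^1}\le CM\cE^{1/2}$.

Take first $M=\cE$. Lemma \ref{lemkey} and the standard bound $\int_{\Gamma_h}g^2dS\le Ch\|g\|^2_{H^1}$ give
\[
\alpha\|g\|^2_\partial\le C\alpha^{-1}\cE^{3/2},\qquad\int_{\Gamma_h}\big(|\nabla g|^2+g^2\big)dS\le C(h+\alpha^{-1})\cE^{3/2}.
\]
Integrating the second inequality against $\alpha e^{-\alpha h}dh$, we obtain the bound for $B(g)$.

Now let $d\ge3$, $M:=\cE+\alpha^{2/3}$ and $\delta_\alpha:=\delta+\alpha^{-1}$. The inequality
\[
\int_0^\infty\frac{f(s)^2}{(s+\alpha^{-1})^{2}}\,ds\le2\alpha f(0)^2+4\int_0^\infty f'(s)^2ds
\]
implies $\|g/\delta_\alpha\|\le C\cE^{1/2}$.

Take a chart which flattens $\partial\Gamma$ and a fixed cut-off function $\chi$ in it. Let $\partial^h$ be a difference quotient in a direction parallel to $\partial\Gamma$, and put $g_h:=\chi\,\partial^hg$. In this chart the coefficients of the gradient, potential and boundary terms of $\fa_\beta$ have Lipschitz constants $\cO(1)$, $\cO(\alpha+M)$ and $\cO(\alpha)$ respectively. Test the equation for $g$ with $\partial^{-h}(\chi\zeta)$ and sum by parts. In the commutator term containing $\nabla\chi$ and $\nabla\partial^hg$, move $\partial^h$ back onto the other factors. For all $\zeta\in H^1(\Gamma)$ and small $h$ this yields
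\begin{multline}\label{dq}
|\fa_\beta(g_h,\zeta)|\le C\Big(\|F\|_{H^1}\|\zeta\|+\|g\|_{H^1}\|\zeta\|_{H^1}\\
+\alpha\|g\|_\partial\|\zeta\|_\partial+(\alpha+M)\|g/\delta_\alpha\|\,\|\delta_\alpha\zeta\|\Big).
\end{multline}

Define $\zeta\in H^1(\Gamma)$ by $\fa_\beta(\zeta,f)=\beta\int_{\partial\Gamma}g_hf$ for all $f\in H^1(\Gamma)$. Three choices of $f$ give the bounds we need.
\begin{itemize}
\item The choice $f=\zeta$ gives $\|\zeta\|_{H^1}+\alpha^{1/2}\|\zeta\|_\partial\le C\alpha^{1/2}\|g_h\|_\partial$.
\item Let $f$ be the Robin solution with datum $\zeta$. Then $\|\zeta\|^2\le\beta\|g_h\|_\partial\|f\|_\partial$, and \eqref{key1} gives $\|\zeta\|\le CM^{-1/4}\|g_h\|_\partial$.
\item The choice $f=\delta^2\zeta$ gives $M\|\delta\zeta\|^2\le\fa_\beta(\delta\zeta)=\int_\Gamma\langle A\nabla\delta,\nabla\delta\rangle\zeta^2dS\le C\|\zeta\|^2$. As $M\le C\alpha^2$, it follows that $\|\delta_\alpha\zeta\|\le CM^{-3/4}\|g_h\|_\partial$.
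\end{itemize}
Substituting into \eqref{dq} and using $M\ge\alpha^{2/3}$, we find
\begin{align*}
\beta\|g_h\|^2_\partial=\fa_\beta(g_h,\zeta)&\le C\cE^{1/2}\big(M^{3/4}+\alpha^{1/2}+(\alpha+M)M^{-3/4}\big)\|g_h\|_\partial\\
&\le C\cE^{1/2}M^{3/4}\|g_h\|_\partial .
\end{align*}
So $\|g_h\|_\partial^2\le C\alpha^{-2}\cE(\cE^{3/2}+\alpha)$ uniformly in $h$. Letting $h\to0$ and summing over charts and directions completes the proof.
\end{proof}

\begin{theorem}[Corrected effective operator]\label{thmcorr}
Let $d\ge2$ and let $\Sigma$ and $\partial\Gamma$ be $C^4$. Let $\tL_\alpha$ be given by \eqref{corr}, with $z=\frac12+\frac1\pi$. There are $C,\alpha_0>0$ such that for all $n\in\NN$ and $\alpha\ge\alpha_0$
\[
\Big|E_n(Q_\alpha)+\alpha^2+\alpha H_*-E_n(\tL_\alpha)\Big|\le C\Big(\frac{\cE^{3/2}}{\alpha^2}+\frac{\cE^{5/2}}{\alpha^3}\Big).
\]
\end{theorem}

\begin{proof}
Write $\widetilde E:=E_n(\tL_\alpha)$. The expression in brackets on the right is $R:=\eps\,\cE^{3/2}/\alpha$. Testing with eigenfunctions of $\Lambda_\alpha$ shows that $-a_0\le\widetilde E\le\frac32\cE$ for large $\alpha$. If $\cE>c_0\alpha^2$, the claim follows from \eqref{rough}. So let $\cE\le c_0\alpha^2$. Then $R/\cE$ is small, and the values $\tau=\widetilde E\pm C'R$ used below satisfy \eqref{regime}.

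Let $g$ be in the span of the first $n$ eigenfunctions of $\tL_\alpha$, which is contained in $\cL$. Lemmas \ref{lemforms}(ii) and \ref{lemlow} give $p^+_\tau(v)\le(\widetilde E-\tau+CR)\|g\|_\varrho^2$, and $v$ depends linearly on $g$. By Lemma \ref{lemind}, $E_n(\hQ_\alpha)\le\widetilde E+C'R$.

For the lower bound let $v\in\cV$, and write $g=g_1+g_2$ with $g_1\in\cL$ and $g_2\perp\cL$ in $L^2(\Gamma,\varrho\,dS)$. Then $\tl_\alpha(g_2)\ge4a_0\cE\|g_2\|^2_\varrho$, and therefore $B(g_2)\le C\tl_\alpha(g_2)$. Using $B(g)\le2B(g_1)+2B(g_2)$ and Lemmas \ref{lemforms}(i) and \ref{lemlow}, we get
\[
p^-_\tau(v)\ge\Big[\tl_\alpha(g_1)-(\tau+CR)\|g_1\|^2_\varrho\Big]+\Big[(1-C\eps)\tl_\alpha(g_2)-\tau\|g_2\|^2_\varrho\Big].
\]
The second bracket is non-negative by \eqref{regime}. For $\tau=\widetilde E-CR$ the first one is non-negative whenever $g$ is orthogonal to the first $n-1$ eigenfunctions of $\tL_\alpha$. So $\ind p^-_\tau<n$, and $E_n(\hQ_\alpha)\ge\widetilde E-CR$.
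\end{proof}

By \eqref{kappa} and the min-max principle, $E_n(\tL_\alpha)=E_n(\Lambda_{\alpha,\alpha/z})+\cO(\cE/\alpha)$. For $\cE\le\alpha^2$ the theorem thus has the simpler consequence
\begin{equation}\label{simple}
E_n(\hQ_\alpha)=E_n(\Lambda_{\alpha,\alpha/z})+\cO\big(\cE\alpha^{-1}+\cE^{5/2}\alpha^{-3}\big).
\end{equation}

\section{Specific geometries and optimality}\label{sec7}

In this section $n$ is fixed, $\alpha\to+\infty$, and $\Sigma$ and $\partial\Gamma$ are at least $C^4$.

\begin{theorem}[Constant mean curvature]\label{kconst}
Let $H$ be constant on $\Gamma$, so that $\Lambda:=\Lambda_\alpha$ does not depend on $\alpha$. Assume that $E_n(\Lambda)$ is simple, with normalized eigenfunction $f$. Then
\begin{gather*}
E_n(Q_\alpha)=-\alpha^2-\alpha H_*+E_n(\Lambda)+\frac1\alpha\Big(I_n-z\int_{\partial\Gamma}(\partial_sf)^2\Big)+o(\alpha^{-1}),\\
I_n:=\int_\Gamma\Big(\langle K\nabla f,\nabla f\rangle+\tfrac14\big(H\tr K^2-2\tr K^3\big)f^2\Big)dS .
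\end{gather*}
If $d=2$ and $\Gamma$ is an arc of length $\ell$, then \eqref{arc} holds.
\end{theorem}

\begin{proof}
By Theorems \ref{thmeff} and \ref{thmcorr}, $E_n(\hQ_\alpha)=\widetilde E+\cO(\alpha^{-2})$, and $\widetilde E:=E_n(\tL_\alpha)$ tends to $E_n(\Lambda)$. Let $g$ be an eigenfunction for $\widetilde E$ with $\|g\|=1$. It is bounded in $H^1(\Gamma)$, and $\|g\|_\partial\to0$. Every weak limit of $g$ is a normalized eigenfunction of $\Lambda$ for $E_n(\Lambda)$. With a suitable choice of signs, $g$ thus tends to $f$ weakly in $H^1(\Gamma)$.

The weight $\varrho$ is constant, and $f\in H^2(\Gamma)$. Testing the equation for $g$ with $f$ and using Green's formula gives
\[
\big(\widetilde E-E_n(\Lambda)\big)\langle g,f\rangle=\alpha^{-1}\big(I_n+o(1)\big)-\int_{\partial\Gamma}g\,\partial_sf .
\]
Testing it with some $\zeta\in H^1(\Gamma)$ whose trace is $\partial_sf$ gives
\[
\frac\alpha z\int_{\partial\Gamma}g\,\partial_sf\longrightarrow E_n(\Lambda)\langle f,\zeta\rangle-\lambda_{\alpha,0}(f,\zeta)=\int_{\partial\Gamma}(\partial_sf)^2 .
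\]
This proves the first claim.

For an arc, $\widetilde E=(1+\frac k\alpha)\xi^2-\frac{k^2}2-\frac{k^3}{4\alpha}$, where $\xi>0$ solves
\[
\xi\ell+2\arctan\Big(\frac{z\varrho\,(1+k/\alpha)\,\xi}{\alpha}\Big)=\pi n .
\]
Hence $\xi=\frac{\pi n}\ell\big(1-\frac{2z}{\alpha\ell}\big)+\cO(\alpha^{-2})$, which gives \eqref{arc}.
\end{proof}

If $\Gamma$ is connected and lies in a hyperplane, then $I_1=0$, while $\partial_sf\neq0$ for $n=1$ by Hopf's lemma. So the factor $\alpha^{-1}$ in Theorem \ref{thmeff} cannot be improved in any dimension. The next result shows that the power $\cE^{3/2}$ is attained as well.

\begin{theorem}[Maximum curvature at an endpoint]\label{kmax}
Let $d=2$, $m\in\NN$, and let $\Sigma$ be $C^{m+3}$. Let $\Gamma$ be an arc with arclength $s\in(0,\ell)$. Assume that $k(s)<k(0)$ on $(0,\ell]$ and that $k(0)-k(s)=k_ms^m+\cO(s^{m+1})$ with $k_m>0$. Let $e_n$ and $\varphi_n$ be the $n$-th eigenvalue and normalized eigenfunction of $-\partial_x^2+x^m$ on $\RR_+$ with the Dirichlet condition. Then
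\begin{gather}
E_n(Q_\alpha)=-\alpha^2-k(0)\alpha+e_n(k_m\alpha)^{\frac2{m+2}}+\cO\big(\alpha^{\frac1{m+2}}\big),\label{end1}\\
E_n(\hQ_\alpha)-E_n(\Lambda_\alpha)=-\big(z\varphi_n'(0)^2+o(1)\big)\frac{(k_m\alpha)^{\frac3{m+2}}}{\alpha}\asymp-\frac{\cE^{3/2}}\alpha.\label{end2}
\end{gather}
For $m=1$ the difference in \eqref{end2} tends to $-z|k'(0)|$.
\end{theorem}

\begin{proof}
Put $\eta:=(k_m\alpha)^{-1/(m+2)}$ and $\beta:=\alpha/z$. The substitution $s=\eta x$ turns $\eta^2\Lambda_\alpha$ and $\eta^2\Lambda_{\alpha,\beta}$ into $-\partial_x^2+v_\eta$ on $(0,\ell/\eta)$, where
\[
|v_\eta(x)-x^m|\le C\eta(1+x^{m+1}),\qquad v_\eta(x)\ge cx^m-C\eta^2 .
\]
The rescaled Robin parameter $\eta\beta$ tends to $+\infty$. Since the potentials are uniformly confining, the min-max principle and compactness show that the $n$-th eigenvalues of both rescaled operators tend to $e_n$. The normalized eigenfunctions, with suitable signs, tend to $\varphi_n$ in $L^2(\RR_+)$, and then in $C^1([0,1])$ by the differential equation.

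A cut-off of $\varphi_n$ is a quasimode for the rescaled Dirichlet operator with error $\cO(\eta)$. As $e_n$ is simple, $E_n(\Lambda_\alpha)=\eta^{-2}(e_n+\cO(\eta))$. In particular $\cE\asymp\eta^{-2}$ and $\cE^{3/2}/\alpha=\cO(1)$, so Theorem \ref{thmeff} gives \eqref{end1}.

Let $f$ and $g$ be the normalized $n$-th eigenfunctions of $\Lambda_\alpha$ and $\Lambda_{\alpha,\beta}$. Green's formula and the boundary conditions give
\[
\big(E_n(\Lambda_\alpha)-E_n(\Lambda_{\alpha,\beta})\big)\langle f,g\rangle=\beta^{-1}\big(f'(0)g'(0)+f'(\ell)g'(\ell)\big).
\]
Here $\langle f,g\rangle\to1$ and $\eta^3f'(0)g'(0)\to\varphi_n'(0)^2>0$. On $[\ell/2,\ell]$ the potential exceeds both eigenvalues by at least $c\alpha$, so $f'(\ell)$ and $g'(\ell)$ are exponentially small. The remainder in \eqref{simple} is $o(\eta^{-3}/\alpha)$, and \eqref{end2} follows. For $m=1$, multiplying the equation for $\varphi_n$ by $\varphi_n'$ and integrating gives $\varphi_n'(0)^2=1$.
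\end{proof}

For comparison, the remainder of \cite[Theorem 5.4]{P} in \eqref{end1} is $\cO(\alpha^q)$ with $q>\frac7{12}$ for $m=1$ and $q=\frac2{m+3}$ for $m\ge2$.

\end{document}
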